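\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sfn}{\operatorname{sf}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Sum-free subsets of given cardinality]{Sum-free subsets of given cardinality in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an abelian group of cardinality $n$ whose largest sum-free subsets have $c(G)$ elements. We estimate the number of sum-free subsets of $G$ with $s$ elements, for every $G$ and every $s$ with $C\sqrt n\le s\le c(G)/2$. This number exceeds $\binom{c(G)}{s}$ by a factor of at most $\exp(O(\frac ns\log^2\frac{s^2}{n}))$, and we obtain upper and lower bounds of matching shape for each of the three types of groups. For groups of type II and exponent at most $n^{1-\eps}$ we find the sharp threshold above which almost all these sets lie in a sum-free set of the largest cardinality. For such groups of type III we obtain an asymptotic formula and describe the typical set; when the exponent is bounded, this holds for $s\ge n^{2/3+\eps}$.
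\end{abstract}
\maketitle

\section{Introduction}

A set $A$ in an abelian group is called \emph{sum-free} when $A+A$ does not meet $A$. Let $G$ be an abelian group of cardinality $n>1$ and exponent $m$. One says that $G$ is of type I if a prime congruent to $2$ modulo $3$ divides $n$, of type II if it is not of type I and $3\mid n$, and of type III otherwise. We write $q_0$ for the least prime divisor of $n$ congruent to $2$ modulo $3$ in the first case, and set $q_0=m$ in the other two. By the work of Diananda and Yap \cite{DY} and of Green and Ruzsa \cite{GR}, the largest cardinality $c(G)$ of a sum-free subset of $G$ is
\[
\frac n3+\frac n{3q_0},\qquad \frac n3,\qquad \frac n3-\frac n{3q_0}
\]
for the three types respectively.

Green and Ruzsa showed that $G$ has $2^{c(G)+o(n)}$ sum-free subsets, and found an asymptotic formula when $G$ is of type I with $q_0$ bounded. Balasubramanian, Prakash and Ramana \cite{BPR} classified the largest sum-free subsets of groups of type III, and reduced the term $o(n)$ to $O_m(n^{2/3}(\log n)^{4/3})$ for these groups. They did so by relating the problem to the sum $a(H)=\sum_{B\subset H}2^{-|B+B|}$, where $H$ is a supplement of $\Z/m\Z$ in $G$.

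These counts are governed by sets with about $c(G)/2$ elements. A finer problem is to estimate the number $\sfn(G,s)$ of sum-free subsets of $G$ with exactly $s$ elements. Alon, Balogh, Morris and Samotij \cite{ABMS1} solved it for groups of type I with $q_0$ fixed and $s\ge C(q_0)\sqrt{n\log n}$. In that case almost every such set lies in a sum-free set of cardinality $c(G)$. In \cite{ABMS2} they proved that $\{1,\dots,n\}$ has $2^{O(n/s)}\binom{\lceil n/2\rceil}{s}$ sum-free subsets of cardinality $s$. We know of no comparable result for groups of types II and III, or for groups of prime order.

Our main theorem covers all finite abelian groups. To state it we put
\[
\Delta=\log\Bigl(\sfn(G,s)\Big/\binom{c(G)}s\Bigr),\qquad x=\frac{s^2}{nq_0},\qquad \nu=\log\frac{c(G)}{c(G)-s}.
\]

\begin{thm}\label{main}
There are absolute constants $C,\kappa>0$ such that the following hold whenever $C\sqrt n\le s\le c(G)/2$.

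\noindent (i) If $G$ is of type I or II, then
\[
\kappa\frac ns e^{-Cx}-1\le\Delta\le C\frac ns e^{-\kappa x}+C\log n .
\]
(ii) If $G$ is of type III, then
\[
\kappa\frac ns\log^2(2+x)-1\le\Delta\le C\frac ns\log^2(2+x)+C\log n .
\]
If moreover $x\ge C$, then
\[
\Delta=\frac{\log^2x}{2\nu}+O\Bigl(\frac ns(\log x)^{9/5}+\log n\Bigr).
\]
\end{thm}

Thus, up to the term $\log n$, the quantity $\Delta$ is of order $n/s$ in every group as long as $s\le\sqrt{nq_0}$. Beyond this point $s\Delta/n$ decays exponentially in $x$ for types I and II, whereas for type III it grows.

In the second part of the article, Sections 8 and 9, we obtain asymptotic formulae. In the next two theorems $0<\eps<1/3$ is fixed and $n\to\infty$.

\begin{thm}\label{two}
Let $G$ be of type II with $m\le n^{1-\eps}$, and let $C\sqrt n\le s\le c(G)/2$. Write $n'$ for the largest divisor of $n$ prime to $3$.

\noindent (i) If $s\ge(\frac13+\eps)\sqrt{nm\log(n/m)}$, then almost every sum-free subset of cardinality $s$ lies in one of cardinality $c(G)$, and
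\[
\sfn(G,s)=(1+o(1))(n-n')\binom{n/3}s .
\]
(ii) If $s\le(\frac13-\eps)\sqrt{nm\log(n/m)}$, then almost no sum-free subset of cardinality $s$ lies in one of cardinality $c(G)$.
\end{thm}

\begin{thm}\label{three}
Let $G$ be of type III with $m=3l+1\le n^{1-\eps}$, and let $n(n/m)^{-1/3+\eps}\le s\le c(G)/2$. If $n(G)$ is the number of elements of order $m$ in $G$, then
\[
\sfn(G,s)=(1+o(1))\,n(G)\sum_{b}\binom{n/m}{b}\binom{c(G)-b(b+1)/2}{s-b},
\]
the sum being over the $b\ge0$ for which all entries are non-negative. For almost every sum-free set $S$ of cardinality $s$ there is a surjective homomorphism $\gamma:G\to\Z/m\Z$ that maps $S$ into $\{l,\dots,2l\}$ and maps $(1+o(1))\nu^{-1}\log x$ elements of $S$ to $l$.
\end{thm}

The proof of Theorem \ref{main} also gives the following improvement of the bound of \cite{BPR}. The groups $(\Z/7\Z)^r$ show that it is best possible \cite{GR}.

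\begin{cor}\label{total}
Every abelian group $G$ of cardinality $n>1$ has at most $2^{c(G)+O(\log^2n)}$ sum-free subsets.
\end{cor}

The reduction to a sum over sumsets in type III is an idea of \cite{BPR}. The combination of containers with Janson's inequality comes from \cite{ABMS1}, and the greedy encoding of a set by the growth of its sumset from \cite{ABMS2}. Other debts are recorded where they arise.

\section{Preliminaries}

\subsection{Notation}
We write $c$ for $c(G)$, so that $2n/7\le c\le n/2$. The letters $C$ and $\kappa$ denote large and small positive absolute constants, which may change from line to line.

A \emph{projection of order $q\ge2$} is a surjective homomorphism $\gamma:G\to\Z/q\Z$. Projections correspond bijectively to non-trivial characters $e^{2\pi i\gamma/q}$. Given $\gamma$, we put $h=n/q$ and call $X_t=\gamma^{-1}(t)$ a \emph{layer}. We write $\|g\|$ for the least absolute value of an integer representing $\gamma(g)$, and set
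\[
I_\gamma=\bigcup_{q/3<t\le2q/3}X_t,\qquad W_\gamma=\{g:\|g\|>q/4\}.
\]
The set $I_\gamma$ is sum-free. It has $(n+h)/3$, $n/3$ or $(n-h)/3$ elements according as $q\equiv2$, $0$ or $1\pmod 3$. In particular $|I_\gamma|=c$ when $q=q_0$.

\begin{lem}\label{overlap}
Let $G$ be of type II or III. If $\gamma'\ne\pm\gamma$ and $|I_\gamma|=|I_{\gamma'}|$, then $|I_\gamma\setminus I_{\gamma'}|\ge n/40$.
\end{lem}
\begin{proof}
The normalised Fourier transform of $I_\gamma$ is supported on the multiples of $\gamma$. At $j\gamma\ne0$ its modulus is $|\sin(\pi j|I_\gamma|/n)|/|q\sin(\pi j/q)|$. This is at least $\sin(2\pi/7)/\pi>0.24$ for $j=\pm1$, and at most $1/(7\sin(2\pi/7))<0.19$ otherwise. So the symmetric difference of the two sets has at least $n/20$ elements.
\end{proof}

\subsection{Weights}
Throughout, $0<\lambda\le1$, $p=\lambda/(1+\lambda)$ and $\nu=\log(1+\lambda)$. Both $p$ and $\nu$ lie in $[\lambda/2,\lambda]$. The \emph{weight} of a family of sets is the sum of $\lambda^{|S|}$ over its members $S$. When $s$ is given we take $\lambda=s/(c-s)$, so that $p=s/c$ and $2s/n\le\lambda\le7s/n$. Since $s$ is then the mode of the binomial distribution with parameters $c$ and $p$, a family of weight $w$ has at most
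\begin{equation}\label{pass}
(c+1)\binom cs(1+\lambda)^{-c}w
\end{equation}
members of cardinality $s$. For positive reals $u,k$ we have
\begin{equation}\label{trunc}
\sum_{j\le k}u^j/j!\le(e+eu/k)^k .
\end{equation}
With $u=\lambda|V|$ this bounds the weight of the subsets of $V$ having at most $k$ elements.

\subsection{Independent sets}
The first of the next two lemmas is a case of Janson's inequality \cite[Theorem 2.18]{JLR}. The second is a bound of the kind introduced by Kahn \cite{Kahn}.

\begin{lem}\label{janson}
Consider a graph on $V$ with $E$ edges and maximum degree at most $D$. A $p$-random subset of $V$ is independent with probability at most $\exp(-p^2E/(1+2pD))$. The weight of the independent sets is $(1+\lambda)^{|V|}$ times this probability.
\end{lem}

\begin{lem}\label{finner}
Consider a bipartite graph with classes $U,U'$, in which degrees are exactly $k$ in $U$ and at most $k$ in $U'$. Its independent sets have weight at most $(1+\lambda)^{|U'|}2^{|U|/k}$.
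\end{lem}
\begin{proof}
Take a $p$-random subset of $U'$. For $v\in U$ let $Y_v=1+\lambda$ if this subset contains no neighbour of $v$, and $Y_v=1$ otherwise. The weight is $(1+\lambda)^{|U'|}\mathbb E\prod Y_v$. Each vertex of $U'$ affects at most $k$ factors, so Finner's inequality \cite{Fin} gives $\mathbb E\prod Y_v\le\prod(\mathbb EY_v^k)^{1/k}$. Finally $\mathbb EY_v^k=2-(1+\lambda)^{-k}$.
\end{proof}

A \emph{conflict} of $g\in G$ with $A\subset G$ is a two-element subset $\{y,z\}$ of $A$ with $g\in\{y+z,y-z,z-y\}$. The conflicts of the elements of a set $F$ form a graph of maximum degree at most $3|F|$. Every sum-free set containing $F$ is independent in this graph.

\subsection{Containers}
We apply \cite[Theorem 2.2]{BMS} (see also \cite{ST}), with parameter $n^{-1/2}$, to the hypergraph of solutions of $y+z=w$ in distinct elements. To each container we then apply Green's removal lemma \cite[Theorem 1.5]{Green}, which says that a set with $o(n^2)$ solutions becomes sum-free on deleting $o(n)$ elements. This gives the following standard statement.

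\begin{thm}\label{cont}
Let $\delta>0$ and let $n$ be large in terms of $\delta$. There is a family of sets $T\subset G$ with $|T|\le C_\delta\sqrt n$, and for each of them a sum-free set $A_T$ and a set $R_T\supset T$ with $|R_T|\le\delta n$, such that every sum-free $S$ satisfies $T\subset S\subset A_T\cup R_T$ for some $T$ in the family.
\end{thm}

\subsection{Consequences of Kneser's theorem}
\begin{lem}\label{kneser}
(i) If $|P-P|<\frac32|P|$, then $P-P$ is a subgroup.

\noindent (ii) Let $n$ be odd and let $\gamma$ have order $3$. A sum-free set $A\subset X_1\cup X_2$ with $|A|>8h/9$ lies in one layer.
\end{lem}
\begin{proof}
For (i), if $P$ meets $j$ cosets of the stabiliser of $P-P$, then $|P-P|\ge(2-1/j)|P|$, so $j=1$. For (ii), put $A_t=A\cap X_t$ and suppose that $|A_1|>4h/9$ and $A_2\neq\emptyset$. The stabiliser of $A_1+A_1$ is then a proper subgroup of $X_0$. Hence $h-|A_2|\ge|A_1+A_1|\ge2|A_1|-h/3$, which gives $|A|<8h/9$.
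\end{proof}

\section{A sketch of the proof of Theorem \ref{main}}

Call $\gamma$ \emph{admissible} if $n$ is odd or $q=2$. Let $\cS_\gamma$ be the family of sum-free sets with fewer than $1/\lambda$ elements outside $W_\gamma$. Containers are used to obtain the following rough localisation.

\begin{prop}\label{global}
If $\lambda^2n\ge C$, the sum-free sets that belong to $\cS_\gamma$ for no admissible $\gamma$ have weight at most $(1+\lambda)^ce^{-\kappa\lambda n}$.
\end{prop}

The weight of $\cS_\gamma$ is decided near the two ends of $I_\gamma$. We put $\xi=\lambda^2h$ and, when $\xi$ is large,
\[
L=\log\xi,\qquad b_0=L^{7/4}/\lambda,\qquad\rho=b_0\log L .
\]

\begin{prop}\label{local}
Let $\gamma$ be admissible, and write the weight of $\cS_\gamma$ as $(1+\lambda)^{|I_\gamma|}e^{E_\gamma}$.

\noindent (i) If $q\not\equiv1\pmod3$, then $E_\gamma\le2+C\lambda^{-1}e^{-\kappa\xi}$.

\noindent (ii) If $q\equiv1\pmod3$, then $E_\gamma\le C\lambda^{-1}\log^2(2+\xi)$.

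\noindent (iii) If $G$ is of type III and $\xi\ge C$, then $E_\gamma\le L^2/2\nu+C\rho$.
\end{prop}

To prove this we fix the $O(1/\lambda)$ elements of a set that lie farthest from $I_\gamma$, and interpolate between Lemmas \ref{janson} and \ref{finner}. When $q\equiv1\pmod3$, the two layers adjacent to $I_\gamma$ escape this argument, because their elements have no conflicts with $I_\gamma$. They are handled by the following estimates for a weighted form of $a(H)$.

\begin{prop}\label{sums}
Let $H$ be an abelian group of odd cardinality $h$ with $\sub(H)$ subgroups, and suppose that $\xi\ge C$. With $B$ ranging over subsets of $H$, and for any $B'\subset H$ with $|B'|>b_0$, we have
\begin{align}
\sum_{|B|\le2b_0}\lambda^{|B|}e^{-\nu|B+B|}&\le e^{L^2/2\nu+C\rho},\label{s1}\\
\sum_{|B|\le b_0}\lambda^{|B|}e^{-\nu|B+B'|}&\le e^{C\rho},\label{s2}\\
\sum_{|B|>b_0}\lambda^{|B|}e^{-\nu|B+B|}&\le\sub(H)\,e^{CL/\lambda}.\label{s3}
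\end{align}
\end{prop}

Sets with small sumset in general abelian groups have been counted by Campos \cite{Cam} and by Liu, Mattos and Szab\'o \cite{LMS}. Their theorems require $|B+B|=o(|B|^2/\log^2h)$. We cannot afford this restriction, since $L$ may be far smaller than $\log h$.

\section{Proof of Proposition \ref{global}}

The Fourier argument in the next lemma is in the spirit of those in \cite{DL} and \cite{GR}.

\begin{lem}\label{half}
There is an absolute $\eps_0>0$ such that every sum-free $A\subset G$ with $|A|\ge c-\eps_0n$ lies in $W_\gamma$ for some admissible $\gamma$.
\end{lem}
\begin{proof}
Let $\eta$ be a small absolute constant. By \cite[Lemma 5.6]{GR}, a sum-free set of density above $\frac13+\frac1{3(q_0+1)}$ in a group of type I lies in $I_\gamma$ for some $\gamma$ of order $q_0$. This settles the case $\gcd(n,10)>1$. By \cite[Proposition 3.1]{BPR}, in type III a sum-free set with at least $c-\min(10^{-23},1/6m)n$ elements is mapped into $[\frac{m-1}3,\frac{2m+1}3]$ by a projection of order $m$. This settles type III with $m\le1/\eta$. So we may assume that $\gcd(n,10)=1$ and $\alpha=|A|/n\ge\frac13-\eta$.

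Since $A$ is sum-free, $\sum_\chi|\widehat A(\chi)|^2\widehat A(\chi)=0$. By Parseval's identity there is therefore a $\gamma$ for which $f(t)=|A\cap X_t|/h$ satisfies
\begin{equation}\label{bias}
-\frac1q\sum_tf(t)\cos\frac{2\pi t}q\ge\frac{\alpha^2}{1-\alpha}\ge\frac16-O(\eta).
\end{equation}
If $q=3$, then $f(1)+f(2)>8/9$, and by Lemma \ref{kneser} one of the two terms exceeds $8/9$. Hence $A-A\supset X_0$, so $f(0)=0$ as required.

Now let $q\ge7$ and $a=\min_{g\in A}\|g\|$. Suppose that $\theta=a/q<1/4$. As $A$ is disjoint from $A\pm g$ for $g\in A$, we have $f(t)+f(t+a)\le1$ for all $t$. The function $1-f(t)-f(t+a)$ takes values in $[0,1]$ and has mean $1-2\alpha$. On viewing it as a step function on the circle, we see that its first Fourier coefficient has modulus at most $\sin(\pi(1-2\alpha))/(q\sin(\pi/q))$. Since $q\sin(\pi/q)>3.03$, it follows from \eqref{bias} that
\[
\cos\pi\theta\le\frac3{3.03}\cdot\frac{\sqrt3}2+O(\eta).
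\]
Thus $\theta>0.17$.

The interval $[a,q-a]$ supports $f$. It splits into $a$ progressions of difference $a$, each with at most four terms. Put $\tau=1-2\cos2\pi\theta\in(0,1)$ and $w(t)=\tau-\cos(2\pi t/q)$. On each progression, the maximum of $\sum fw$ under our constraints is attained by the indicator of a set without consecutive terms. One term contributes at most $\tau+1$. Two terms at distance $2a$ contribute at most $2\tau+2\cos2\pi\theta=\tau+1$. Two terms at distance $3a$ contribute at most $2\tau$, because $\cos3\pi\theta$ and the cosine at their midpoint are both negative. Hence $q^{-1}\sum fw\le\theta(\tau+1)$, and \eqref{bias} gives
\[
(1-2\cos2\pi\theta)\bigl(\tfrac13-\theta\bigr)+\tfrac16-\theta\le O(\eta).
\]
The left side is strictly concave on $[\frac16,\frac14]$ and vanishes at both ends. Since $\theta>0.17$, we get $\theta\ge\frac14-O(\eta)$, and so $1/q\le1-4\theta=O(\eta)$. Pairing $t$ with $t+a$ for $a\le t<2a$ now yields $\alpha\le\theta+(1-4\theta)+1/q\le\frac14+O(\eta)$, a contradiction.
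\end{proof}

Let $X\subset G$, and suppose that no sum-free subset of $X$ has more than $M$ elements. Call a sum-free $S\subset X$ \emph{$\eps$-tame} if there is a sum-free $A\subset X$ with $|A|\ge M-\eps n$ such that fewer than $1/\lambda$ elements of $S$ have more than $\eps n$ conflicts with $A$.

\begin{lem}\label{tame}
If $\lambda^2n$ is large in terms of $\eps$, the sum-free subsets of $X$ that are not $\eps$-tame have weight at most $(1+\lambda)^Me^{-\eps\lambda n/100}$.
\end{lem}
\begin{proof}
Apply Theorem \ref{cont} with $\delta=\eps/200$. By \eqref{trunc}, the choices of $T$ and of $S\cap R_T$ have total weight at most $e^{2\delta\lambda n}$. Fix these and put $A=A_T\cap X$, so that $S\setminus R_T\subset A$.

If $|A|<M-\eps n$, the sets $S\setminus R_T$ have weight at most $(1+\lambda)^{M-\eps n}$. Otherwise $S$ has $k=\lceil1/\lambda\rceil$ elements with more than $\eps n$ conflicts each. They lie in $R_T$, since $A$ is sum-free, and their conflicts form a graph with at least $k\eps n/3$ edges. Lemma \ref{janson} then bounds the weight of the sets $S\setminus R_T$ by $(1+\lambda)^Me^{-\eps\lambda n/48}$.
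\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
Take $X=G$, $M=c$, and $\eps$ small compared with $\eps_0$. Let $S$ be $\eps$-tame with witness $A$, and let $S'$ consist of the elements of $S$ having at most $\eps n$ conflicts with $A$. It suffices to show that $S'\subset W_\gamma$ for some admissible $\gamma$.

If $n$ is even, then $A\subset X_1=W_\gamma$ for some $\gamma$ of order $2$. Every non-zero element of $X_0$ has at least $n/4-\eps n$ conflicts with $A$, so $S'\subset W_\gamma$.

If $n$ is odd, let $\Gamma$ be the set of $\gamma$ with $|A\setminus W_\gamma|\le n/1000$. At most $n/8$ elements satisfy $q/4<\|g\|<q/4+q/64$. It follows that $\sum_{g\in A}\cos(2\pi\gamma(g)/q)<-n/100$ for $\gamma\in\Gamma$, and so $|\Gamma|\le10^4$ by Parseval's identity. Suppose that for each $\gamma\in\Gamma$ we can choose an element of $S'\setminus W_\gamma$. The chosen elements form a sum-free set $F$. Delete from $A$ the vertices of all conflicts of elements of $F$, the sets $F+F$ and $F-F$, and the halves of the elements of $F$. Then adjoin $F$. The result is sum-free and has at least $c-\eps_0n$ elements, so it lies in some $W_\gamma$. Fewer than $n/1000$ elements were deleted, so $\gamma\in\Gamma$. This contradicts the choice of $F$.
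\end{proof}

\section{Proof of Proposition \ref{sums}}

\subsection{Small sets}
Given $B$ with $|B|\le2b_0$, start with $T=\emptyset$. As long as possible, adjoin to $T$ an element $y\in B\setminus T$ with $|(y+T)\cap(T+T)|\le|T|/L$. If finally $|T|=t$, then $|T+T|\ge(1-1/L)\binom t2$. The rest of $B$ lies in the set of $y$ with $|(y+T)\cap(T+T)|>t/L$, which has at most $Lt^2$ elements by double counting. Given $T$, the sets $B\setminus T$ therefore have weight $e^{O(\rho)}$, by \eqref{trunc}. As $\lambda h=e^L/\lambda$,
\[
\sum_t\frac{(\lambda h)^t}{t!}e^{-\nu(1-1/L)\binom t2}\le e^{1/\lambda}\max_te^{(L+1)t-\nu(1-1/L)t^2/2}\le e^{L^2/2\nu+O(L/\lambda)}.
\]
This proves \eqref{s1}.

For \eqref{s2} we may assume that $|B'|=\lceil b_0\rceil$. Now adjoin $y$ to $T$ when at most half of $y+B'$ lies in $T+B'$. At the end $\nu|T+B'|\ge\nu tb_0/2\ge Lt$, so the sum over $T$ is at most $e^{1/\lambda}$. The rest of $B$ lies in a set of at most $2|T+B'|=O(b_0^2)$ elements determined by $T$, and contributes $e^{O(\rho)}$.

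\subsection{A sampling lemma}
\begin{lem}\label{sample}
Let $|B|=b$ and $|B+B|=\sigma$. Let $t$ be an integer with $t^3\ge512\sigma$ and $tb\ge384\sigma$, and let $B'\subset B$ with $|B'|\ge t$. There are three multisets of $t$ elements of $B$ which determine, together with $\sigma$, a set of at most $16\sigma$ elements containing a quarter of $B'$.
\end{lem}
\begin{proof}
For $1\le i\le t$ choose $y_i\in B'$ and $z_i,z_i'\in B$ uniformly and independently. Let $Z(y)$ count the triples $(i,j,k)$ with $y=y_i+z_j-z'_k$, and write $\mathbb EZ(y)=t^3\pi(y)$. Let $\varrho$ be the law of $y_1+z_1$, so that $\pi(y)=\mathbb E\varrho(y+z_1')$. The points where $\varrho<1/4\sigma$ have total mass at most $1/4$. By Markov's inequality, $\pi(y)\ge1/8\sigma$ for at least half of the $y\in B'$.

Given that one triple represents $y$, a second does so with probability at most $1/b$ if the two agree in exactly one coordinate, and at most $1/t$ if they agree in exactly two. So the variance of $Z(y)$ is at most $t^3\pi(y)(4+3t^2/b)$. When $\pi(y)\ge1/8\sigma$, Chebyshev's inequality gives
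\[
\mathbb P\bigl(Z(y)<t^3/16\sigma\bigr)\le128\sigma/t^3+96\sigma/tb\le1/2 .
\]
For some outcome the set $\{y:Z(y)\ge t^3/16\sigma\}$ is therefore as required.
\end{proof}

\subsection{Large sets}
We now prove \eqref{s3}. Write $b=|B|>b_0$ and $\sigma=|B+B|$. Since $\binom hb\lambda^b\le e^{bL}$, the sets with $\sigma\ge4bL/\lambda$ contribute at most $\sum_{b\ge1}e^{-bL}\le1$.

Put $k=\lceil1/\lambda\rceil$. Call $B$ \emph{periodic} if fewer than $k$ of its elements lie outside some coset of a subgroup $K$ with $\sigma\ge\frac{39}{40}|K|$. Fix $b>b_0$ and $\sigma<4bL/\lambda$, and set $u=\max(b,\lambda\sigma)$ and $v=\lambda u$. We claim that the non-periodic sets with these parameters contribute at most $e^{-\kappa u}$. Summed over $b$ and $\sigma$, this is $O(1/\lambda)$. In proving the claim, $o(\cdot)$ refers to $L\to\infty$.

\smallskip
\emph{A first container.} Let $t=\lceil uv^{-3/5}\rceil$ and $r=\lceil4\log v\rceil$. We have
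\[
L\le v^{4/7},\qquad \sigma\le v/\lambda^2,\qquad t\ge v^{2/5}/\lambda,\qquad v\le4L\lambda b\le4(\lambda b)^{11/7}.
\]
Since $\frac25+\frac7{11}>1$, the hypotheses of Lemma \ref{sample} hold. Apply it repeatedly to the uncovered part of $B$, until fewer than $t$ elements remain. This takes at most $r$ rounds. Let $T_1$ consist of the sampled elements and the remaining ones. Then $|T_1|\le4rt$, and $B\setminus T_1$ lies in a set $Y_1$ with $|Y_1|\le16r\sigma$. Given $T_1$, there are at most $(r+1)(5er)^{3rt}=e^{o(u)}$ possibilities for $Y_1$. The sets $T_1$ have weight $e^{O(rtL)}$, which is $e^{o(u)}$ because $\frac47<\frac35$.

\smallskip
\emph{A second container.} Let $\eta=1/200$ and $\delta=\eta/32$. Starting from $T=T_1$, adjoin $y\in B\setminus T$ whenever $|(y+T)\setminus(T+T)|\ge\delta|T|$. Only $O(\sqrt\sigma)=O(u/\sqrt v)$ elements are adjoined, all from $Y_1$. By \eqref{trunc} the resulting sets $T$ still have weight $e^{o(u)}$, and $|T|=o(u)$. Fix $T$ and put $U=T+T$. Then $|U|\le\sigma$ and
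\[
B\subset Y=\{y:|(y+T)\cap U|>(1-\delta)|T|\},\qquad|Y|\le|U|/(1-\delta).
\]
It remains to bound the sum of $\lambda^{|B\setminus T|}e^{-\nu\sigma}$ over non-periodic $B$ by $e^{-\kappa u}$.

If $b\ge100\lambda\sigma$, this sum is at most $(e/25)^{b/2}$, since $|B\setminus T|\ge b/2$ and $\lambda|Y|\le b/50$. So assume that $u\le100\lambda\sigma$. If $|Y|\le(1-\eta)\sigma$, the sum is at most $e^{-\eta\nu\sigma}$. So assume also that $|Y|>(1-\eta)\sigma$, and put
\[
P=\{y\in H:|(y+Y)\setminus U|\le\eta\sigma\}.
\]

Consider first the $B$ that contain a set $F$ of $k$ elements outside $P$. Specifying $F$ costs a factor $e^{o(u)}$. With $B^*=B\setminus(T\cup F)$ we have $\sigma\ge|U|+|(B^*+F)\setminus U|$. Form a bipartite graph between $Y$ and a disjoint copy of $H\setminus U$ by joining $z$ to $z+y$ for $y\in F$. It has at least $k\eta\sigma$ edges and maximum degree at most $k$. Lemma \ref{janson} gives
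\[
\sum_{B^*\subset Y}\lambda^{|B^*|}e^{-\nu|U|-\nu|(B^*+F)\setminus U|}\le e^{\nu(|Y|-|U|)-\eta\lambda\sigma/8}\le e^{-\eta\lambda\sigma/16}.
\]

The remaining $B$ have $|B\setminus P|<k$. If $|P|\le(1-\eta)\sigma$, they contribute at most $e^{o(u)-\eta\nu\sigma}$. Suppose instead that $|P|>(1-\eta)\sigma$. For $y,y'\in P$, both $y+Y$ and $y'+Y$ have at least $(1-2\eta)\sigma$ elements in $U$, so they share at least $(1-4\eta)\sigma$ elements. Hence
\[
|P-P|\le\frac{|Y|^2}{(1-4\eta)\sigma}\le\frac\sigma{1-5\eta}<\frac32|P| .
\]
By Lemma \ref{kneser}, $K=P-P$ is a subgroup, and $B$ is periodic. The claim follows.

\smallskip
\emph{Periodic sets.} There are at most $h\sub(H)$ cosets, and $\log h\le L+2/\lambda$. Fix a coset, which after translation we take to be $K$. The part of $B$ outside $K$ has weight $e^{O(L/\lambda)}$. It is thus enough to show that
\begin{equation}\label{missing}
\mathbb E\,e^{\nu\min(\mu,|K|/40)}\le e^{C/\lambda},
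\end{equation}
where $\mu=|K\setminus(B_0+B_0)|$ and $B_0$ is a $p$-random subset of $K$. This is clear if $\lambda^2|K|\le C$. Otherwise, by Lemma \ref{janson}, any $k$ given elements are all missed with probability at most $e^{-\lambda|K|/20}$. Markov's inequality applied to $\binom\mu k$ gives
\[
\mathbb P(\mu\ge\lambda^{-2})\le(e\lambda^2|K|)^ke^{-\lambda|K|/20}\le e^{-\lambda|K|/40}.
\]
This implies \eqref{missing} and completes the proof. \qed

\section{Proof of Proposition \ref{local}}\label{seclocal}

Write $I=I_\gamma$ and $k=\lceil18/\lambda\rceil$. Let $d(g)=q-3\|g\|$ be the \emph{depth} of $g$, and put $d(F)=\sum_{g\in F}d(g)$. The set $J=\{g:d(g)\le1\}$ contains $I$, and $|J|\le|I|+2h$.

\subsection{Elements outside $J$}
A non-zero $g\notin J$ is the difference of at least $(d(g)+1)h/3$ ordered pairs in $J$. So a set $F$ of at most $3k$ such elements has at least $hd(F)/12$ distinct conflicts with $J$. By Lemma \ref{janson}, for any $V\supset J$, the subsets of $V$ containing none of these conflicts have weight at most
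\begin{equation}\label{link}
(1+\lambda)^{|V|}e^{-\kappa\xi d(F)}.
\end{equation}
For $\beta>0$ we also have
\begin{equation}\label{depth}
\sum_{g\notin J}\lambda e^{-\beta d(g)}\le2\lambda he^{-\beta}/\beta .
\end{equation}
Hence a sum of the form $\sum_{F\subset G\setminus J}\lambda^{|F|}e^{-\kappa\xi d(F)}$ is at most $\Omega=\exp(C\lambda^{-1}e^{-\kappa\xi})$.

\begin{lem}\label{many}
The members of $\cS_\gamma$ with at least $3k$ elements outside $J$ have weight at most $(1+\lambda)^{|I|-h/12}\Omega$. For $\xi\ge C$ this is at most $(1+\lambda)^{|I|}e^{-\kappa\lambda h}$.
\end{lem}
\begin{proof}
Let $F$ consist of $3k$ deepest elements of such a set $S$. Put $a=\max_{g\in F}\|g\|$ and $d=q-3a\ge2$. Then $S\setminus F\subset U\cup U'$, where $U$ is the union of the layers $a,\dots,q-2a$ and $U'$ is the union of the layers $q-2a+1,\dots,q-a$. We have
\[
|U|=(d+1)h,\qquad|U'|=ah\le|I|-(d-1)h/3\le|I|-|U|/9 .
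\]
At least $2k$ elements of $F$ lie in $W_\gamma$. So $F\cup(-F)$ has $k$ elements in layers $t$ with $q/4<t\le a$, and translation by each of them maps $U$ into $U'$. For fixed $F$, Lemma \ref{finner} bounds the weight of the sets $S\setminus F$ by $(1+\lambda)^{|I|-|U|/18}$. By \eqref{link}, the same weight is at most $(1+\lambda)^{|I|+|U|}e^{-\kappa\xi d(F)}$. Take the geometric mean of these bounds with exponents $\frac{39}{40}$ and $\frac1{40}$, use $|U|\ge3h$, and sum over $F$.
\end{proof}

By \eqref{link}, the remaining members of $\cS_\gamma$ have weight at most $(1+\lambda)^{|J|}\Omega$. This proves the proposition when $q\equiv2\pmod3$, since then $J=I$. It also proves it when $\xi\le C$, since then $\lambda h\le C/\lambda$. From now on $n$ is odd and $\xi$ is large.

\begin{lem}\label{interp}
Let $\mathcal A$ be a family of subsets of $J$ of weight at most $\omega(1+\lambda)^{|I|}$. The sum-free sets $S$ with $|S\setminus J|<3k$ and $S\cap J\in\mathcal A$ have weight at most $\omega^{1-1/\xi}(1+\lambda)^{|I|}e^{CL/\lambda}$.
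\end{lem}
\begin{proof}
Fix $F=S\setminus J$. The geometric mean of the hypothesis and of \eqref{link}, with exponents $1-1/\xi$ and $1/\xi$, is at most $\omega^{1-1/\xi}(1+\lambda)^{|I|}e^{2/\lambda-\kappa d(F)}$. Now sum over $F$ using \eqref{depth} and \eqref{trunc}.
\end{proof}

\subsection{When $3$ divides $q$}
\begin{lem}\label{zero}
Apart from a family of weight at most $(1+\lambda)^{|I|}e^{-\kappa\lambda h}$, every $S\in\cS_\gamma$ satisfies $|S\setminus I_\gamma|<4k$ or $|S\setminus I_{-\gamma}|<4k$.
\end{lem}
\begin{proof}
Apply Lemma \ref{tame} in the group $X_0\cup X$, where $X=X_{q/3}\cup X_{2q/3}$, with $\eps=1/100$ and $M=h$. This value of $M$ is allowed by Lemma \ref{kneser}. By Lemmas \ref{many} and \ref{interp}, we may assume that $|S\setminus J|<3k$ and that $S\cap X$ is tame. Its witness $A$ has at least $0.97h$ elements, so it lies in one layer. Each element of the other layer is the sum of at least $(h-1)/2-0.03h$ pairs in $A$. Hence $S$ has fewer than $1/\lambda$ elements in that other layer.
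\end{proof}

Let $F$ be a set of fewer than $4k$ non-zero elements outside $I$. An element of depth $d\ge3$ is, up to sign, the difference of $dh/3$ unordered pairs in $I$. An element of depth $0$ is the sum of $(h-1)/2$ such pairs. Since $n$ is odd, a pair is determined by its sum and its difference. So the number of distinct conflicts of $F$ with $I$ is at least
\begin{equation}\label{edges}
\Bigl(1-\frac C\xi\Bigr)\frac h2\sum_{g\in F}d^*(g),\qquad d^*(g)=\max(1,d(g)/3),
\end{equation}
where the error term absorbs $|F|^2$. Moreover,
\begin{equation}\label{depth0}
\sum_{g\notin I}\lambda e^{-\beta d^*(g)}\le C\lambda he^{-\beta}\qquad(\beta\ge1).
\end{equation}
By Lemma \ref{janson}, the sum-free sets with $|S\setminus I|<4k$ thus have weight at most $(1+\lambda)^{|I|}\Omega$. Together with Lemma \ref{zero}, this completes the proof of (i).

\subsection{When $q=3l+1$}
Here $l\ge2$ and $J=X_l\cup I\cup(-X_l)$. For a sum-free $S\subset J$ put
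\[
B_1=S\cap X_l,\qquad B_2=(-S)\cap X_l,\qquad B=B_1\cup B_2 .
\]
Then $S$ avoids $B_1+B\subset X_{2l}$ and $-(B_2+B)\subset X_{l+1}$. These two layers are distinct, so the number of elements of $I$ excluded is
\begin{equation}\label{excluded}
N=|B_1+B|+|B_2+B|\ge|B+B|+|B_1+B_2| .
\end{equation}
The sum-free subsets of $J$ have weight at most $(1+\lambda)^{|I|}\sum\lambda^{|B_1|+|B_2|}e^{-\nu N}$. Each $B$ comes from $3^{|B|}$ pairs $(B_1,B_2)$. So by \eqref{s1}, the pairs with $|B_1|,|B_2|\le b_0$ contribute at most $e^{L^2/2\nu+O(\rho)}$ to this sum.

When $|B_1|>b_0\ge|B_2|$ we use $N\ge|B_1+B_1|+|B_1+B_2|$, and symmetrically. When both sets are large we use $N\ge|B_1+B_1|+|B_2+B_2|$. By \eqref{s2} and \eqref{s3}, all these pairs contribute at most $\sub(X_0)^2e^{O(\rho)}$.

Let $p_0$ be the least prime factor of $h$. By duality, at least half of the subgroups of $X_0$ have cardinality at most $\sqrt h$, and these are generated by at most $\log h/(2\log p_0)$ elements. Since $\log^2h=L^2+O(L/\lambda)$, the contribution of the pairs with a large member is at most
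\begin{equation}\label{large}
\exp\bigl(L^2/\log p_0+O(\rho)\bigr).
\end{equation}
In type III we have $1/\log p_0\le1/\log7<0.72/2\nu$. Parts (ii) and (iii) now follow from Lemmas \ref{many} and \ref{interp}. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Upper bounds}
Put $\xi_0=\lambda^2n/q_0$, so that $4x\le\xi_0\le49x$. By Proposition \ref{global}, the weight of all sum-free sets is at most
\begin{equation}\label{all}
(1+\lambda)^c\Bigl(1+\sum_\gamma e^{E'_\gamma}\Bigr),\qquad E_\gamma'=E_\gamma-\nu(c-|I_\gamma|),
\end{equation}
where the sum has fewer than $n$ terms. We use $E'_\gamma\le E_\gamma$ in the following three cases:
\begin{itemize}
\item $G$ is of type I, $q\equiv2\pmod3$ and $q<2q_0$, so that $\xi\ge\xi_0/2$;
\item $G$ is of type II and $3\mid q$, so that $\xi\ge\xi_0$;
\item $G$ is of type III and $q=m$, so that $\xi=\xi_0$.
\end{itemize}
In every other case $c-|I_\gamma|\ge n/6q_0$, and also $c-|I_\gamma|\ge2h/7$ if $q\equiv1\pmod3$. Proposition \ref{local} then gives
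\begin{equation}\label{other}
E'_\gamma\le(C-\kappa\xi_0)/\lambda ,
\end{equation}
which is $O(\lambda^{-1}e^{-\kappa\xi_0})$ or negative. The upper bounds of Theorem \ref{main} follow from Proposition \ref{local} and \eqref{pass}. Taking $\lambda=1$ in \eqref{all} gives Corollary \ref{total}.

\subsection{Lower bounds}
Let $\gamma$ have order $q=q_0$ and put $I=I_\gamma$.

\begin{lem}\label{harris}
Let $B\subset G\setminus I$ be sum-free, with $|B|=b\le s/2$. Suppose that each element of $B$ has at most $D$ conflicts with $I$ and at most two halves in $I$. For $p<p'\le3/4$, the number of sum-free $S$ with $|S|=s$ and $S\setminus I=B$ is at least
\[
\Bigl(\frac\lambda4\Bigr)^b\binom cs\Bigl((1-p')^{4b^2}(1-p'^2)^{bD}-e^{-c(p'-p)^2/2p'}\Bigr).
\]
\end{lem}
\begin{proof}
The union of $B$ with a subset of $I$ is sum-free if that subset avoids certain points, at most $4b^2$ in number, and contains none of at most $bD$ pairs. By Harris's inequality, the first term in the bracket is a lower bound for the probability that a $p'$-random subset does so. By Chernoff's inequality, the second term bounds the probability that this subset has fewer than $s-b$ elements. The property is decreasing, so the bracket is a lower bound for the proportion of $(s-b)$-subsets having it. Finally $\binom c{s-b}\ge(\lambda/4)^b\binom cs$.
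\end{proof}

Let $b=\lfloor\lambda^{-1}e^{-27-10\xi}\rfloor$. We show that $\Delta\ge b-1$, and may assume that $b\ge1$. Put $j=\lceil1/\xi\rceil\le\lceil q/3\rceil$. The $j$ layers with $q/3-j<t\le q/3$ lie outside $I$, and each of their elements has at most $D=2jh\le2(1+\xi)/\lambda^2$ conflicts with $I$.

Discard from these layers the element $0$ and all elements with more than two halves in $I$. The latter exist only when $q=2$, and then number at most $h/3$. By a theorem of Alon and Kleitman \cite{AK}, a set of non-zero elements of an abelian group has a sum-free subset of relative size at least $2/7$. So what remains contains a sum-free set $Y$ with $|Y|\ge1/(10\lambda^2)$.

Apply Lemma \ref{harris} with $p'=3p/2$ to the $b$-subsets of $Y$. The bracket is at least $e^{-b(22+10\xi)}-e^{-s/12}\ge\frac12e^{-b(22+10\xi)}$. Thus
\[
e^\Delta\ge\tfrac12(40\lambda b)^{-b}e^{-b(22+10\xi)}\ge\tfrac12e^b .
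\]
As $\Delta\ge0$ always, this gives the lower bound in (i), and that in (ii) for bounded $x$.

Now let $G$ be of type III, with $m=3l+1$ and $\xi$ large. Write $\sigma_b=b(b+1)/2$. For $B\subset X_l$, the union of $B$ with any subset of $I\setminus(B+B)$ is sum-free. So $\sfn(G,s)$ is at least
\[
\Sigma=\sum_b\binom hb\binom{c-\sigma_b}{s-b}.
\]
For $b=\lfloor L/\nu\rfloor$ we have $b\le s/2$ and $\sigma_b=O(L^2e^{-L}c)$. This single term gives
\begin{equation}\label{lower}
\Sigma\ge\binom cs\Bigl(\frac{\lambda h}{4b}\Bigr)^b\Bigl(1-\frac s{c-\sigma_b}\Bigr)^{\sigma_b}\ge\binom cs\exp\Bigl(\frac{L^2}{2\nu}-\frac{CL\log L}\lambda\Bigr).
\end{equation}
Since $L=\log x+O(1)$, the theorem follows. \qed

\section{Proof of Theorem \ref{two}}

There are $n-n'$ projections of order divisible by $3$. We first check that the corresponding sets $I_\gamma$ are the only sum-free sets of cardinality $n/3$. Such a set $A$ lies in some $W_\gamma$ by Lemma \ref{half}. Let $a=\min_{g\in A}\|g\|$. If $a<q/3$, translation by an element of $\pm A$ maps $U$ into $U'$, with notation as in Lemma \ref{many}. Then $|A|\le ah<n/3$. So $a\ge q/3$, which forces $3\mid q$, and Lemma \ref{kneser} shows that $A=I_{\pm\gamma}$.

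\subsection{Above the threshold}
Every projection satisfies $h\ge n/m\ge n^\eps$ and $p^2h\ge(1+6\eps)\log h$. In particular $\lambda h\ge n^{\eps/2}$. By \eqref{pass}, families of weight $(1+\lambda)^ce^{-\kappa\lambda h}$ may be ignored. This disposes of the exceptional sets in Proposition \ref{global} and Lemma \ref{zero}. It also disposes of $\cS_\gamma$ for $q\equiv1\pmod3$, since then $|I_\gamma|=c-h/3$.

Fix $\gamma$ with $3\mid q$. We count the sum-free $S$ of cardinality $s$ for which $F=S\setminus I_\gamma$ has $j$ elements, where $1\le j<4k$ and $k$ is as in Section \ref{seclocal}. Note that $j=o(s)$ and $\binom c{s-j}\le\lambda^j\binom cs$. A binomial distribution with integer mean has that mean as its median. So a random $(s-j)$-subset of $I_\gamma$ is at most twice as likely to be independent as a $\frac{s-j}c$-random subset. By Lemma \ref{janson}, \eqref{edges} and \eqref{depth0}, our count is at most
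\[
2\binom cs\Bigl(\frac{C\lambda he^{-\beta}}j\Bigr)^j,\qquad\beta=\frac{(1-o(1))p^2h}{2(1+6pj)} .
\]
If $pj\le\eps/2$, the base of the power is $o(1)$, because $\lambda h=\sqrt{\xi h}$ and $\sqrt h\le e^{p^2h/(2+12\eps)}$. If $pj>\eps/2$, the base is $O(\eps^{-1}\xi e^{-\kappa\xi})=o(1)$. The sum over $j$ is therefore $o(\binom cs)$, uniformly in $\gamma$.

Finally, by Lemma \ref{overlap} and the equality $|I_\gamma\setminus I_{-\gamma}|=h$, two of our $n-n'$ sets have at most $(1-p)^{n/40m}\binom cs$ common subsets of cardinality $s$. This proves (i).

\subsection{Below the threshold}
It suffices to show that $e^\Delta/n\to\infty$. Take $\gamma$ of order $m$, so that $p^2h\le(1-3\eps)\log h$. If $\xi\le1$, Theorem \ref{main} gives $\Delta\ge\kappa\sqrt h-1$. If $\xi>1$, apply Lemma \ref{harris} to the subsets of $X_{m/3}$ of cardinality $b=\lceil\log n\rceil$, with $D=h/2$ and $p'=(1+\eps/4)p$. The bracket is at least $\frac12h^{-b(1/2-\eps)}$. Since $\lambda h\ge\sqrt h$, we obtain $e^\Delta\ge\frac12(h^\eps/4b)^b$. This proves (ii). \qed

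\section{Proof of Theorem \ref{three}}

Here $h=n/m\ge n^\eps$ and $\lambda^3h\ge h^{3\eps}$, so that $\frac13\log h\le L\le\log h$. Call a family \emph{negligible} if its weight is at most
\[
(1+\lambda)^c\exp\bigl(L^2/2\nu-\kappa L^{9/5}/\lambda\bigr).
\]
By \eqref{pass} and \eqref{lower}, such a family has $o(\Sigma/n)$ members of cardinality $s$. Call an integer $t$ \emph{central} if $|\nu t-L|\le L^{19/20}$. Then
\begin{equation}\label{central}
\sum_{t\text{ not central}}\frac{(\lambda h)^t}{t!}e^{-\nu\sigma_t}\le\exp\Bigl(\frac1\lambda+\frac{L^2-L^{19/10}}{2\nu}\Bigr).
\end{equation}
In particular the terms with $b$ not central contribute $o(\Sigma)$ to $\Sigma$.

\subsection{First reductions}
By Proposition \ref{global} and \eqref{other}, we need only consider $\cS_\gamma=\cS_{-\gamma}$ for $\gamma$ of order $m$. We use the notation of Section \ref{seclocal}. By Lemmas \ref{many} and \ref{interp} and by \eqref{large}, we may assume that $|S\setminus J|<3k$ and $|B_1|,|B_2|\le b_0$.

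There are then $\exp(O(b_0\log n))$ choices for $S\setminus I$. A single non-zero element outside $J$ has at least $h$ conflicts with $I$, and so saves a factor $e^{-\kappa\xi}$ by Lemma \ref{janson}. Since $\xi\ge h^{3\eps}/\lambda$, the sets not contained in $J$ form a negligible family. So we assume that $S\subset J$.

\subsection{Thin sequences}
Let $y_1,\dots,y_t$ be distinct elements of $X_l$. Put $T_i=\{y_1,\dots,y_i\}$, $T=T_t$ and $r_i=|(y_i+T_i)\cap(T_{i-1}+T_{i-1})|$. Then $\delta(T)=\sum r_i$ equals $\sigma_t-|T+T|$. Call the sequence \emph{thin} if every $r_i$ is at most $R=L^{4/5}/\lambda$.

Given $T_{i-1}$, the sum of $r_i$ over all $y_i$ is at most $t^3$. Also $e^{3\nu r}\le1+3\nu re^{3\nu R}$ for $0\le r\le R$. Hence, for $t\le10L/\nu$,
\begin{equation}\label{thin}
\sum_{\text{thin}}e^{3\nu\delta(T)}\le h^t\exp\bigl(3\nu e^{3\nu R}t^4/h\bigr)=(1+o(1))h^t,
\end{equation}
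because $\nu t^4/h=O(L^4h^{-3\eps})$ and $e^{3\nu R}=h^{o(1)}$.

Let $Y(T)$ be the set of $y\in X_l\setminus T$ with $|(y+T)\cap(T+T)|>R-1$. If $y\in Y(T)$, then more than $R-1$ indices $i$ satisfy a relation $y_i=y_{i'}+y_{i''}-y$ with $i',i''\ne i$. A random bipartition of the indices yields a set $Q$ of at least $(R-1)/8$ such $i$ for which all the corresponding $i',i''$ lie outside $Q$. So for $t\le10L/\nu$, the number of sequences with $Y(T)\neq\emptyset$ is at most
\begin{equation}\label{rare}
h\,2^t(t^2/h)^{(R-1)/8}h^t\le e^{-\kappa LR}h^t .
\end{equation}

Now order $X_l$ uniformly at random. Scan $B=B_1\cup B_2$ in this order, retaining an element whenever the retained sequence stays thin. This produces an increasing thin sequence $T$ with $B\setminus T\subset Y(T)$. We have $|Y(T)|\le t^3/(R-1)$, so by \eqref{trunc} the sets $B\setminus T$ have weight $e^{O(\rho)}$. A given sequence is increasing with probability $1/t!$. By \eqref{excluded}, the sets $S$ whose sequence belongs to a given class therefore have expected weight at most
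\[
(1+\lambda)^ce^{O(\rho)}\sum\frac{\lambda^t}{t!}e^{-\nu(\sigma_t-\delta(T))},
\]
the sum being over that class. This is negligible for each of the following three classes.
\begin{itemize}
\item For $t>10L/\nu$ we have $\sigma_t-\delta(T)\ge t^2/4$, and the sum is at most $e^{1/\lambda}$.
\item For the other non-central $t$ we use \eqref{thin} and \eqref{central}.
\item For central $t$ with $Y(T)\ne\emptyset$ we use \eqref{thin}, \eqref{rare} and the Cauchy--Schwarz inequality.
\end{itemize}
In the remaining case $B=T$ and $b=|B|$ is central.

\subsection{The count}
Fix such a $B$, and suppose that $j=|B_2|\le|B_1|$. There are at least $j(|B_1|-j/2)$ unordered pairs with one element in $B_1$ and the other in $B_2$. So $|B_1+B_2|\ge j(|B_1|-j/2)-\delta(B)$, and \eqref{excluded} gives
\[
N\ge\sigma_b-2\delta(B)+j(|B_1|-j/2).
\]
We have $b^2=o(c)$ and $b=o(s)$. In this range, raising the upper entry of $\binom{c-\sigma_b}{s-b}$ by one multiplies it by $e^{(1+o(1))\nu}$, and lowering the lower entry by one at most doubles it. The number of $S$ of cardinality $s$ with the given $B_1,B_2$ is thus at most
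\[
\binom{c-\sigma_b}{s-b}e^{3\nu\delta(B)}\cdot2^je^{-(1-o(1))\nu j(|B_1|-j/2)} .
\]

For each $j$ there are at most $\binom bj2^j$ pairs $(B_1,B_2)$, and we sum the second factor over them. If $1\le j\le\eps b/3$, then $|B_1|-j/2\ge(1-\eps/2)b$, and the sum is at most $(4be^{-(1-\eps)L})^j$. Here the base is $O(Lh^\eps/\lambda^3h)=o(1)$. For larger $j$ we have $|B_1|-j/2\ge b/4$, and the total is at most $5^be^{-\eps\nu b^2/13}=o(1)$. So only the pairs $(B,\emptyset)$ and $(\emptyset,B)$ matter.

Averaging over the order, and using \eqref{thin} and $b^2=o(h)$, we find that $\cS_\gamma$ has at most $(2+o(1))\Sigma$ members of cardinality $s$. There are $n(G)/2$ pairs $\pm\gamma$ of order $m$. Hence $\sfn(G,s)\le(1+o(1))n(G)\Sigma$.

Conversely, for each $\gamma$ of order $m$ consider the sum-free subsets of $X_l\cup I_\gamma$ of cardinality $s$ that have a central number of elements in $X_l$. There are at least $(1-o(1))\Sigma$ of them. The families attached to $\gamma$ and $-\gamma$ are disjoint. If $\gamma'\ne\pm\gamma$, a member of both families has $O(L/\lambda)$ elements outside $I_\gamma\cap I_{\gamma'}$, so their intersection is negligible by Lemma \ref{overlap}. These families therefore cover at least $(1-o(1))n(G)\Sigma$ sets, and both assertions of the theorem follow. \qed

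\section{Concluding remarks}

When $x$ is bounded, Theorem \ref{main} determines only the order of magnitude of $\Delta$, and only up to a term $O(\log n)$. It would be of interest to find the constant, and to learn whether it depends on the structure of $\ker\gamma$.

The restriction on $s$ in Theorem \ref{three} enters in \eqref{thin}, and again in showing that only one of the two layers adjacent to $I_\gamma$ is occupied. In both places the relevant quantity is $\lambda^3h$. We therefore expect a different formula for smaller $s$, but we have not proved this.

\end{document}
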